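\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Lattice orders on amalgams]{Lattice orders on amalgams and actions on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bludov and Glass asked whether a free product of ordered groups, amalgamated along order-isomorphic subgroups, can be lattice-orderable without being orderable. We show that it can, but only when the amalgamated subgroup has index two in both factors. For HNN extensions it never happens, and for finitely generated abelian factors we list all examples. The restriction comes from a rigidity theorem for arbitrary lattice-ordered groups: if such a group acts non-elementarily on a Gromov hyperbolic space, then its action on the limit set factors through a totally ordered quotient. No compatibility between the action and the order is assumed.
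\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

A group is \emph{orderable} if it has a total order invariant under multiplication on both sides, and \emph{lattice-orderable} if it has such an invariant partial order which is a lattice. Orderable groups are lattice-orderable, lattice-orderable groups are right-orderable, and neither implication reverses. This paper concerns the behaviour of the middle class under amalgamation.

By an \emph{amalgam of ordered groups} we mean a group $A *_C B$, where $A$ and $B$ carry two-sided invariant total orders which agree on $C$. When $C$ is trivial such a group is orderable, by a theorem of Vinogradov \cite{V}. In general it need not be, as the Klein bottle group $\langle a, b \mid a^2 = b^2 \rangle$ shows, and conditions for its orderability were studied by Bergman \cite{Be}. On the other hand, Bludov and Glass \cite{BG} proved that it is always right-orderable. They asked the following question.

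\begin{problem}[{\cite[Problem 1.51]{BGKM}}]
\label{prob: BG}
Can an amalgam of ordered groups be lattice-orderable if it is not orderable?
\end{problem}

We answer it, and determine the pairs of indices for which this is possible.

\begin{theorem}
\label{thm: main}
$(1)$ Let $G = A *_C B$ be an amalgam of ordered groups. Unless $[A:C] = [B:C] = 2$, the group $G$ is lattice-orderable if and only if it is orderable.

$(2)$ The group
$$\Sigma = \langle s, t \mid [s^2, t] = [s, t^2] = 1 \rangle$$
is an amalgam of two ordered copies of $\mathbb Z^2$. It is lattice-orderable but not orderable.
\end{theorem}

The group in (2) is not new. It is the first of the lattice-ordered groups studied by Scrimger \cite{Sc}, and the only point is to recognise it as an amalgam of ordered groups. Most of our work goes into (1), in which nothing is assumed about the size of $A$, $B$ or $C$, and the lattice order need not be related to the given orders on the factors. We deduce (1) from a general statement about isometric actions. An action on a hyperbolic space is called \emph{non-elementary} if there are two loxodromic elements with no common fixed point at infinity.

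\begin{theorem}
\label{thm: rigidity}
Suppose that a lattice-ordered group $G$ acts non-elementarily by isometries on a geodesic hyperbolic space. Then there is an $\ell$-ideal $E$ of $G$ which acts trivially on the limit set and for which the lattice-ordered group $G/E$ is totally ordered.
\end{theorem}

The proof rests on the fact that two positive elements of a lattice-ordered group commute once their meet has been cancelled from each. This puts us in a position to use Serre's fixed point criterion for trees \cite{Se}, in the form proved for hyperbolic spaces by Breuillard and Fujiwara \cite{BF}.

Theorem \ref{thm: rigidity} shows that some purely algebraic quotients of a lattice-ordered group are controlled by its order.

\begin{corollary}
\label{cor: acyl}
Every group homomorphism from a lattice-ordered group $G$ onto a torsion-free acylindrically hyperbolic group factors through a totally ordered quotient of $G$ by an $\ell$-ideal. In particular, every lattice order on an acylindrically hyperbolic group is total.
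\end{corollary}

It also gives a criterion for amalgams whose factors are arbitrary groups.

\begin{theorem}
\label{thm: criterion}
Let $G = A *_C B$, where $[A:C] \geq 3$ and $[B:C] \geq 2$. Then $G$ is lattice-orderable if and only if $C$ contains a normal subgroup $E$ of $G$ such that $G/E$ is orderable and $E$ has a lattice order invariant under conjugation by $G$. If $C$ contains no non-trivial normal subgroup of $G$, then every lattice order on $G$ is total.
\end{theorem}

Problem \ref{prob: BG} makes sense for any \emph{graph of ordered groups}. By this we mean a graph of groups with ordered vertex groups, such that the two embeddings of each edge group induce the same order on it.

\begin{theorem}
\label{thm: graphs}
Let $G$ be the fundamental group of a graph of ordered groups. If $G$ is lattice-orderable but not orderable, then its Bass--Serre tree contains an invariant line on which $G$ acts as an infinite dihedral group. In particular, an HNN extension of an ordered group along an order-preserving isomorphism between subgroups is lattice-orderable if and only if it is orderable.
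\end{theorem}

In the dihedral case we construct an example from every ordered group with a subgroup of index two (Proposition \ref{prop: examples}). We do not classify the dihedral examples in general, but we do so for finitely generated abelian factors.

\begin{theorem}
\label{thm: abelian}
Let $A$ and $B$ be finitely generated free abelian groups and let $C$ be a proper subgroup of both. Then $G = A *_C B$ is lattice-orderable if and only if one of the following holds.

$(1)$ The groups $A/C$ and $B/C$ are torsion-free.

$(2)$ $[A:C] = [B:C] = 2$, and $a^2b^{-2}$ is not a square in $C$ for $a \in A \setminus C$ and $b \in B \setminus C$.

\noindent In the first case $G$ is orderable. In the second it is not, and $G \cong \Sigma \times \mathbb Z^k$ for some $k \geq 0$.
\end{theorem}

\subsection{Organisation of the paper}

The facts we need about lattice-ordered groups are collected in \S \ref{sec: l-groups}, and those about hyperbolic spaces in \S \ref{sec: hyperbolic}. Theorem \ref{thm: rigidity} and Corollary \ref{cor: acyl} are proved in \S \ref{sec: rigidity}. In \S \ref{sec: trees} we specialise to trees and obtain Theorems \ref{thm: criterion}, \ref{thm: graphs} and \ref{thm: main}(1). Section \ref{sec: dihedral} contains the examples and the proof of Theorem \ref{thm: abelian}.

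\section{Lattice-ordered groups}
\label{sec: l-groups}

The unproved statements in this section are standard and can be found in the opening chapters of \cite{Da} or \cite{Gl}.

\subsection{Generalities}

An \emph{$\ell$-group} is a group $G$ with a lattice order which is invariant under left and right multiplication. We call $x \in G$ \emph{positive} if $x \geq 1$, and we regard the trivial group as orderable. An $\ell$-group is torsion-free, and multiplication on either side distributes over $\vee$ and $\wedge$.

Elements $x, y$ with $x \wedge y = 1$ are called \emph{disjoint}. Disjoint elements commute. Each $g \in G$ is a quotient of two disjoint positive elements:
$$g = (g \vee 1)(g^{-1} \vee 1)^{-1}.$$
If $g$ is not comparable with $1$, then both of them are non-trivial.

We will use the usual lexicographic construction several times.

\begin{lemma}
\label{lemma: lex}
Let $E$ be a normal subgroup of a group $G$ such that $G/E$ is orderable. If $E$ has a lattice order invariant under conjugation by $G$, then $G$ is lattice-orderable. If that order on $E$ is total, then $G$ is orderable.
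\end{lemma}

\begin{proof}
Order $G/E$, and declare $g \in G$ to be positive if $gE > E$ or if $g$ is a positive element of $E$. This defines a two-sided invariant partial order. Each coset of $E$ is order-isomorphic to $E$, and of two distinct cosets one lies entirely below the other. Hence the order is a lattice order, and it is total if the order on $E$ is.
\end{proof}

\subsection{Convex $\ell$-subgroups}

A \emph{convex $\ell$-subgroup} of $G$ is a subgroup which is also a convex sublattice. An \emph{$\ell$-ideal} is a normal convex $\ell$-subgroup. We need the following properties.

\begin{itemize}
\item[(C1)] A convex $\ell$-subgroup is generated by its positive elements.

\item[(C2)] Conjugates and intersections of convex $\ell$-subgroups are convex $\ell$-subgroups. So is the subgroup generated by any family of them.

\item[(C3)] If $E$ is an $\ell$-ideal, then $G/E$ is an $\ell$-group, and its convex $\ell$-subgroups correspond to those of $G$ which contain $E$.

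\item[(C4)] The convex $\ell$-subgroups generated by two disjoint elements intersect trivially. Hence an $\ell$-group which is not totally ordered has two non-trivial convex $\ell$-subgroups with trivial intersection.
\end{itemize}

The next lemma is elementary, but it is our main tool.

\begin{lemma}
\label{lemma: meet}
Let $P$ and $Q$ be convex $\ell$-subgroups of an $\ell$-group, and let $x \in P$ and $y \in Q$ be positive. Then
$$x = zx' \quad \text{and} \quad y = zy',$$
where $z \in P \cap Q$, $x' \in P$, $y' \in Q$ and $x'y' = y'x'$. In particular, if $P \cap Q = \{1\}$, then $P$ and $Q$ commute elementwise.
\end{lemma}

\begin{proof}
Set $z = x \wedge y$. As $1 \leq z \leq x$ and $1 \leq z \leq y$, convexity gives $z \in P \cap Q$. The elements $x' = z^{-1}x \in P$ and $y' = z^{-1}y \in Q$ satisfy
$$x' \wedge y' = z^{-1}(x \wedge y) = 1,$$
so they commute. If $P \cap Q = \{1\}$ then $z = 1$, and the last assertion follows from (C1).
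\end{proof}

\section{Actions on hyperbolic spaces}
\label{sec: hyperbolic}

\subsection{Loxodromic elements and limit sets}

Let $X$ be a geodesic Gromov hyperbolic space, not necessarily proper, with boundary $\partial X$ and base point $o$. We write
$$(p \cdot q)_r = \tfrac12 \big( d(r,p) + d(r,q) - d(p,q) \big)$$
for the Gromov product. An isometry $g$ is \emph{loxodromic} if
$$\tau(g) = \lim_{n \to \infty} \tfrac1n \, d(o, g^n o)$$
is positive. It then has exactly two fixed points in $\partial X$, namely $g^{\pm \infty} = \lim_{n \to \pm\infty} g^n o$. Two simple observations will be useful.

\begin{itemize}
\item[(H1)] If $g$ and $h$ commute and neither is loxodromic, then $gh$ is not loxodromic. Indeed,
$$d(o, g^nh^n o) \leq d(o, g^n o) + d(o, h^n o).$$

\item[(H2)] If a loxodromic isometry $g$ preserves a two-point set $Z \subseteq \partial X$, then $Z = \{g^{\pm\infty}\}$. Indeed, $g^2$ is loxodromic with the same fixed points as $g$, and it fixes $Z$ pointwise.
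\end{itemize}

Suppose that a group $G$ acts on $X$ by isometries. Its \emph{limit set} $\Lambda \subseteq \partial X$ consists of the limits at infinity of sequences in the orbit $Go$. It is $G$-invariant and contains the fixed points of all loxodromic elements of $G$. If the action is non-elementary, then the pairs $(g^{-\infty}, g^{+\infty})$, for $g \in G$ loxodromic, are dense in $\Lambda \times \Lambda$ (\cite[\S 8.2]{Gr}, \cite[\S 7.4]{DSU}; in the latter such actions are said to be of general type).

\subsection{Joint displacement}

For a finite set $S$ of isometries of $X$, put
$$L(S) = \inf_{p \in X} \, \max_{s \in S} \, d(p, sp).$$
The following is a special case of the Bochi-type inequality of Breuillard and Fujiwara.

\begin{theorem}[{\cite[Theorem 1.4]{BF}}]
\label{thm: BF}
There is a constant $R$, depending only on the hyperbolicity constant of $X$, with the following property. If $S$ is a finite set of isometries of $X$, and no element of $S$ and no product of two elements of $S$ is loxodromic, then $L(S) \leq R$.
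\end{theorem}

For simplicial trees this holds with $R = 0$, and it is Serre's lemma \cite[\S I.6.5]{Se}. That is the only case needed for the results on amalgams and graphs of groups.

\begin{lemma}
\label{lemma: conjugates}
Suppose that $G$ acts non-elementarily on $X$, and let $x \in G$. If
$$\sup_{g \in G} L(\{x, gxg^{-1}\}) < \infty,$$
then $x$ fixes every point of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose not. The points moved by $x$ form a non-empty open subset of $\Lambda$, so there is a loxodromic $g \in G$ such that $x$ moves both $g^{+\infty}$ and $g^{-\infty}$.

By hypothesis there are a constant $D$ and points $p_n \in X$, $n \geq 1$, such that both $x$ and $g^n x g^{-n}$ move $p_n$ by at most $D$. Writing $q_n = g^{-n}p_n$, we have
$$d(p_n, xp_n) \leq D \quad \text{and} \quad d(q_n, xq_n) \leq D.$$
Moreover,
$$(p_n \cdot g^n o)_o + (q_n \cdot g^{-n}o)_o = (p_n \cdot g^n o)_o + (p_n \cdot o)_{g^n o} = d(o, g^n o) \longrightarrow \infty.$$
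So one of the two terms on the left tends to infinity along a subsequence. If it is the first, then $p_n \to g^{+\infty}$ along this subsequence. The sequence $xp_n$ stays within distance $D$ of $p_n$ and therefore has the same limit, so $x$ fixes $g^{+\infty}$. If it is the second, then $q_n \to g^{-\infty}$ along the subsequence and, in the same way, $x$ fixes $g^{-\infty}$. Either conclusion contradicts the choice of $g$.
\end{proof}

\section{Rigidity of actions of lattice-ordered groups}
\label{sec: rigidity}

Until the end of the proof of Theorem \ref{thm: rigidity}, $G$ is an $\ell$-group acting non-elementarily on a geodesic hyperbolic space $X$. We denote the limit set by $\Lambda$ and the kernel of the action on $\Lambda$ by $K$.

\subsection{Convex $\ell$-subgroups without loxodromic elements}

\begin{proposition}
\label{prop: no loxodromic}
A convex $\ell$-subgroup $P$ of $G$ which contains no loxodromic element is contained in $K$.
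\end{proposition}

\begin{proof}
By (C1) it suffices to show that each positive $x \in P$ lies in $K$. Fix $g \in G$ and set $y = gxg^{-1}$ and $Q = gPg^{-1}$. Then $Q$ is a convex $\ell$-subgroup without loxodromic elements, and $y$ is a positive element of $Q$. Write $x = zx'$ and $y = zy'$ as in Lemma \ref{lemma: meet}, and let $S = \{z, x', y'\}$.

No element of $S$ is loxodromic. A product of two elements of $S$ lies in $P$, lies in $Q$, or equals $x'y' = y'x'$. In the first two cases it is not loxodromic by hypothesis, and in the third it is not loxodromic by (H1). Theorem \ref{thm: BF} gives $L(S) \leq R$. Since $x$ and $y$ are products of two elements of $S$,
$$L(\{x, gxg^{-1}\}) \leq 2R.$$
This bound does not depend on $g$, so $x \in K$ by Lemma \ref{lemma: conjugates}.
\end{proof}

\subsection{The totally ordered quotient}
\mbox{}

\medskip
\noindent {\bf Theorem \ref{thm: rigidity}.}
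{\it There is an $\ell$-ideal $E \leq K$ of $G$ such that the $\ell$-group $G/E$ is totally ordered.}

\begin{proof}
Let $E$ be the subgroup generated by all convex $\ell$-subgroups of $G$ which are contained in $K$. By (C2) and the normality of $K$, it is an $\ell$-ideal. Since $E \leq K$, the group $G/E$ acts on $\Lambda$. We have two consequences.

\begin{itemize}
\item[(a)] A convex $\ell$-subgroup which properly contains $E$ contains a loxodromic element. This follows from Proposition \ref{prop: no loxodromic} and the definition of $E$.

\item[(b)] If two convex $\ell$-subgroups have intersection $E$, then their actions on $\Lambda$ commute. This follows from (C3) and Lemma \ref{lemma: meet}, applied in $G/E$.
\end{itemize}

Assume that $G/E$ is not totally ordered. By (C3) and (C4), there are convex $\ell$-subgroups $P$ and $Q$ which properly contain $E$ and satisfy $P \cap Q = E$. Use (a) to choose loxodromic elements $u \in P$ and $v \in Q$, and put $Z = \{v^{\pm\infty}\}$. This is the fixed point set of $v$ in $\Lambda$, so $P$ preserves it by (b). By (H2), every loxodromic element of $P$ has fixed point set $Z$.

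Now let $g \in G$ and $P' = gPg^{-1}$. Then $P'$ contains $E$, and every loxodromic element of $P'$ has fixed point set $gZ$. We claim that $gZ = Z$.

\begin{itemize}
\item If $P \cap P' \neq E$, then $P \cap P'$ contains a loxodromic element by (a). Its fixed point set equals both $Z$ and $gZ$.

\item If $P \cap P' = E$, then $gug^{-1}$ commutes with $u$ on $\Lambda$ by (b), and so preserves $Z$. Its fixed point set is $gZ$, so $gZ = Z$ by (H2).
\end{itemize}

Thus $G$ preserves $Z$. By (H2), all loxodromic elements of $G$ have the same fixed points, which is impossible for a non-elementary action.
\end{proof}

\begin{remark}
The theorem fails for actions which fix a point at infinity. The group $\mathbb Z \wr \mathbb Z$ has a lattice order which is not total: order its base group coordinatewise and apply Lemma \ref{lemma: lex}. It is also an ascending HNN extension of $\bigoplus_{n \geq 0} \mathbb Z$, and it acts faithfully on its limit set in the boundary of the corresponding Bass--Serre tree.
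\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: acyl}]
Let $\varphi \colon G \to H$ be an epimorphism of groups, where $H$ is torsion-free and acylindrically hyperbolic. Then $H$ has a non-elementary acylindrical action on a geodesic hyperbolic space \cite{Os}. If $h \in H$ is loxodromic, the stabiliser of $\{h^{\pm\infty}\}$ contains $\langle h \rangle$ with finite index \cite[Lemma 6.5]{DGO}. The kernel of the action of $H$ on its limit set lies in this stabiliser. It contains no non-trivial power of $h$, because the limit set has more than two points. So this kernel is finite, and hence trivial.

Applying Theorem \ref{thm: rigidity} to the action of $G$ through $\varphi$ gives an $\ell$-ideal $E \leq \ker \varphi$ with $G/E$ totally ordered. For the last assertion take $\varphi$ to be the identity, recalling that $\ell$-groups are torsion-free.
\end{proof}

\section{Amalgams and graphs of ordered groups}
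\label{sec: trees}

All trees in this section are simplicial, and all actions on them are without inversions. An element which is not loxodromic then fixes a vertex, and we call it \emph{elliptic}. By the classification of actions on trees (see \cite{CM}, or \cite[\S 8.2]{Gr}), an action of a group $G$ is of one of the following types.

\begin{itemize}
\item[(T1)] Every element is elliptic.
\item[(T2)] There is a loxodromic element and $G$ fixes an end.
\item[(T3)] There is an invariant line on which $G$ acts as an infinite dihedral group.
\item[(T4)] The action is non-elementary.
\end{itemize}

\subsection{Amalgams of arbitrary groups}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
The condition is sufficient by Lemma \ref{lemma: lex}.

For the converse, let $T$ be the Bass--Serre tree of $A *_C B$. If $a \in A \setminus C$ and $b \in B \setminus C$, then $ab$ is loxodromic. The group $A$ permutes the edges at its vertex transitively, and there are at least three of them, so $G$ fixes no end. Finally, $G$ is transitive on edges and $T$ is not a line, so there is no invariant line. The action is therefore of type (T4).

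The kernel $K$ of the action on the limit set fixes three distinct ends. Hence it fixes pointwise the tripod which they span, and in particular it fixes an edge. As $K$ is normal and $G$ is transitive on edges, $K \leq C$.

Given a lattice order on $G$, Theorem \ref{thm: rigidity} provides an $\ell$-ideal $E \leq K \leq C$ with $G/E$ totally ordered. The restriction of the order to $E$ is a $G$-invariant lattice order, as required. If $C$ contains no non-trivial normal subgroup of $G$, then $E = \{1\}$ and the given order is total.
\end{proof}

\subsection{Compatible orders on the vertex groups}

Let $G$ be the fundamental group of a graph of ordered groups and $T$ its Bass--Serre tree.

\begin{lemma}
\label{lemma: elliptic normal}
A normal subgroup $N$ of $G$ which consists of elliptic elements has a two-sided invariant total order which is invariant under conjugation by $G$.
\end{lemma}

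\begin{proof}
The stabiliser $G_v$ of a vertex $v$ of $T$ is a conjugate of a vertex group, and we use the conjugation to transport the order to it. The result does not depend on the choice of conjugating element, since the order on a vertex group is invariant under inner automorphisms. Let $\Pi_v \subset G_v$ be the set of elements strictly greater than $1$. Then
$$\Pi_{gv} = g \Pi_v g^{-1} \quad \text{for all } g \in G.$$
By the definition of a graph of ordered groups, the orders at adjacent vertices agree on the stabiliser of the edge joining them.

The fixed point set of an elliptic element is a subtree. It follows that a non-trivial elliptic element has the same sign at every vertex which it fixes. So the set $\Pi = N \cap \bigcup_v \Pi_v$ is invariant under conjugation by $G$ and satisfies
$$N = \Pi \sqcup \{1\} \sqcup \Pi^{-1}.$$
If $x, y \in \Pi$, then $x$, $y$ and $xy$ are elliptic, so $x$ and $y$ fix a common vertex $v$ by Serre's lemma. Then $x, y \in \Pi_v$, and hence $xy \in \Pi$. Thus $\Pi$ is the strict positive cone of an order of the required kind.
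\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: graphs}]
Suppose that $G$ is lattice-orderable and that its action on $T$ is not of type (T3). By Lemmas \ref{lemma: lex} and \ref{lemma: elliptic normal}, to prove that $G$ is orderable it suffices to find a normal subgroup $N$ which consists of elliptic elements and has orderable quotient.

In case (T1), take $N = G$.

In case (T2), signed translation length towards the fixed end is a homomorphism $G \to \mathbb Z$. Its kernel consists of elliptic elements, and we take this for $N$.

In case (T4), fix a lattice order on $G$ and let $N$ be the $\ell$-ideal given by Theorem \ref{thm: rigidity}. Then $G/N$ is orderable. Each element of $N$ fixes at least four ends, so it is elliptic.

This proves the first assertion. For an HNN extension, $G$ is transitive on the edges of $T$, so an invariant line would be all of $T$. Further, $G$ preserves an orientation of the edges for which every vertex has an incoming edge and an outgoing edge. If $T$ is a line, this orients the line coherently, so no element acts as a reflection. Hence type (T3) does not occur.
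\end{proof}

\medskip
\noindent {\bf Theorem \ref{thm: main}(1).}
{\it If an amalgam of ordered groups $G = A *_C B$ is lattice-orderable but not orderable, then $[A:C] = [B:C] = 2$.}

\begin{proof}
By Theorem \ref{thm: graphs}, the Bass--Serre tree contains an invariant line. As $G$ is transitive on edges, this line is the whole tree. The valences of its vertices are $[A:C]$ and $[B:C]$.
\end{proof}

\section{The dihedral case}
\label{sec: dihedral}

\subsection{Examples}

Let $H$ be an ordered group and $\varepsilon \colon H \to \{\pm 1\}$ an epimorphism. Let $h \in H$ act on $\mathbb Z^2$ trivially if $\varepsilon(h) = 1$, and by exchanging the coordinates otherwise. Set
$$G_H = \mathbb Z^2 \rtimes H.$$

\begin{proposition}
\label{prop: examples}
The group $G_H$ is an amalgam of ordered groups which is lattice-orderable but not orderable. Both factors embed in $\mathbb Z \times H$.
\end{proposition}

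\begin{proof}
The coordinatewise order on $\mathbb Z^2$ is a lattice order invariant under $G_H$, so $G_H$ is lattice-orderable by Lemma \ref{lemma: lex}. The element $(1,-1) \in \mathbb Z^2$ is conjugate to its inverse, so $G_H$ is not orderable.

Let $D$ be the group of isometries $r \mapsto \pm r + n$ of $\mathbb R$, where $n \in \mathbb Z$. It is the free product of the two groups of order two generated by $r \mapsto -r$ and $r \mapsto 1-r$. Exchanging the coordinates of $(m,n)$ preserves $m+n$ and negates $m-n$. We therefore have homomorphisms
\begin{align*}
\pi &\colon G_H \to D, & \pi((m,n),h)(r) &= \varepsilon(h)r + m - n, \\
\psi &\colon G_H \to \mathbb Z \times H, & \psi((m,n),h) &= (m+n, h),
\end{align*}
and $\pi$ is onto. Let $A$ and $B$ be the preimages under $\pi$ of the two free factors of $D$, and let $C = \ker \pi$. Then $G_H = A *_C B$.

The kernel of $\psi$ is generated by $((1,-1),1)$, which $\pi$ sends to translation by $2$. So $\ker \psi$ meets $A$ and $B$ trivially, and $\psi$ embeds each of them in the orderable group $\mathbb Z \times H$. Pulling back a single order on $\mathbb Z \times H$ gives orders on $A$ and $B$ which agree on $C$.
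\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
Take $H = \langle h \rangle$ infinite cyclic, and put $t = ((0,0),h)$ and $s = ((1,0),h)$. Then $\pi(t)$ and $\pi(s)$ are the two generating reflections of $D$. The group $C$ is free abelian with basis $t^2 = ((0,0),h^2)$ and $s^2 = ((1,1),h^2)$. The factors embed in $\mathbb Z^2$, so $A$ is free abelian with basis $t, s^2$ and $B$ is free abelian with basis $s, t^2$. Hence $G_H = A *_C B$ has the presentation defining $\Sigma$, and Proposition \ref{prop: examples} applies.
\end{proof}

\begin{example}
Taking $H$ to be a free group of rank two in Proposition \ref{prop: examples} gives a finitely presented example which contains a non-abelian free group. So the exceptional amalgams need not be soluble.
\end{example}

\subsection{Abelian factors}

We use the classical fact that elements of an $\ell$-group with equal squares are conjugate. Indeed, if $a^2 = b^2$, then
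\begin{equation}
\label{eq: squares}
a(a \vee b) = a^2 \vee ab = b^2 \vee ab = (a \vee b)b.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: abelian}]
The subgroup $C$ is central in $G$, and $G/C = A/C * B/C$. An order on a subgroup of a torsion-free abelian group extends to the whole group, so we may regard $G$ as an amalgam of ordered groups.

First we show that $G$ is orderable if and only if (1) holds. If (1) holds, then $G/C$ is orderable by \cite{V}, and so is $G$ by Lemma \ref{lemma: lex}. If it fails, we may assume that some $a \in A \setminus C$ has a power $a^n \in C$ with $n \geq 2$. For $b \in B \setminus C$, the elements $a$ and $bab^{-1}$ are distinct but have the same $n$th power. This cannot happen in an ordered group.

Next suppose that $G$ is lattice-orderable but not orderable. Both indices equal $2$ by Theorem \ref{thm: main}(1). Let $a \in A \setminus C$ and $b \in B \setminus C$. If $a^2b^{-2} = c^2$ for some $c \in C$, then $a^2 = (bc)^2$, so $a$ and $bc$ are conjugate by \eqref{eq: squares}. But their images generate the two factors of $G/C = \mathbb Z/2 * \mathbb Z/2$, and so are not conjugate. Hence (2) holds.

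Finally suppose that (2) holds. Let $V$ be the quotient of $C$ by its subgroup of squares, a vector space over $\mathbb F_2$. The class of $a^2$ in $V$ is non-zero, since $a^2 = c^2$ with $c \in C$ would force $a = c$. The same is true of $b^2$, and the two classes are distinct by (2). They are therefore linearly independent.

Let $m$ be the rank of $C$. Since $GL_m(\mathbb Z) \to GL_m(\mathbb F_2)$ is onto, $C$ has a basis $c_1, \ldots, c_m$ in which $c_1$ and $c_2$ have the same classes in $V$ as $a^2$ and $b^2$. After multiplying $a$ and $b$ by elements of $C$, we may assume that $a^2 = c_1$ and $b^2 = c_2$. Then $A$ has basis $a, b^2, c_3, \ldots, c_m$ and $B$ has basis $a^2, b, c_3, \ldots, c_m$. Consequently $G \cong \Sigma \times \mathbb Z^{m-2}$. A direct product of $\ell$-groups is an $\ell$-group, so by Theorem \ref{thm: main}(2), $G$ is lattice-orderable but not orderable.
\end{proof}

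\end{document}
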